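\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\W}{\tilde{\mathcal{R}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}_{\mathcal{R}}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Sph}{\mathsf{S}^2}

\title{\bf Platonic Polyhedra, Strips of Chambers and a Short Existence
Proof for Periodic Solutions of the $N$-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

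\begin{document}
\maketitle

\begin{abstract}
Fusco, Gronchi and Negrini found periodic solutions of the Newtonian
$N$-body problem with the rotational symmetry of a Platonic polyhedron by
minimizing the action under topological constraints. We give a short,
self-contained proof of their existence theorems. Each orbit is obtained by
reflection from an arc that minimizes the action in a strip of chambers of a
reflection group. Total collisions are excluded by averaging over a family of
test arcs, so that a bound on the number of chambers replaces the case by case
numerical estimates. Partial collisions are excluded by a single one-sided
variation in Levi-Civita coordinates, which yields a maximum principle. The
proof needs no isolation of collisions, asymptotic estimates, blow-up, or
uniqueness theorem for collision solutions.
\end{abstract}

\section*{List of symbols}
\begin{center}
\begin{tabular}{l|l}
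{\bf symbol} & {\bf meaning}\\ \hline
$\TT,\OO,\II;\ \VV$ & rotation groups of the Platonic polyhedra; Klein group\\
$\RR,\ \W$ & one of these groups, of order $N$; its reflection group\\
$\Gamma$ & union of the rotation axes\\
$U,\ A$ & potential and action of the generating particle\\
$\D;\ a,b,c$ & reference chamber; types of its walls\\
$\Sigma;\ D_k,\ S_k$ & a strip; its chambers and the walls between them\\
$\K^P_i,\ \Q$ & cones of loops and Archimedean polyhedra of \cite{FGN}
\end{tabular}
\end{center}

\section{Introduction}

Let $\RR\in\{\TT,\OO,\II\}$ be the rotation group of a Platonic polyhedron, and
let $N=|\RR|$ unit masses follow the curves $Ru_1(t)$, $R\in\RR$. We call $u_1$
the motion of the \emph{generating particle}. The Lagrangian action of a
$T$-periodic motion $u$ of this kind is
\begin{equation}\label{action}
\A(u)=\frac N2\int_0^T\bigl(|\dot u_1|^2+U(u_1)\bigr)\,dt,\qquad
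U(x)=\sum_{R\in\RR\setminus\{I\}}\frac1{|Rx-x|}.
\end{equation}
A collision occurs when $u_1$ meets the union $\Gamma$ of the rotation axes. It
is \emph{total} at the origin and \emph{partial} elsewhere. Pairing $R$ with
$R^{-1}$ gives $\nabla U(x)=2\sum_{R\ne I}(Rx-x)/|Rx-x|^3$, so Newton's
equations for the $N$ bodies are equivalent to
\begin{equation}\label{newton}
2\ddot u_1=\nabla U(u_1).
\end{equation}

Since the Eight \cite{CM} and the Hip-Hop \cite{CV}, minimization of the action
has been a standard source of periodic orbits. Its main difficulty is that
collisions have finite cost. When only symmetries are imposed, they can often
be removed by Marchal's averaging argument \cite{Ma,FT}. That argument moves
the colliding bodies in all directions, which a topological constraint forbids.

Fusco, Gronchi and Negrini \cite{FGN} overcame this difficulty for the Platonic
groups. They obtained three solutions for each polyhedron, in which every face
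carries a choreography, and twelve solutions in prescribed homotopy classes of
$\R^3\setminus\Gamma$. They also found a related solution with four bodies.
These are their Theorems 3.1, 4.1 and 2.1, in the numbering of the arXiv
version. We prove all three, as Theorems \ref{thm:plato}, \ref{thm:nu} and
\ref{thm:four} below.

The proof in \cite{FGN} excludes total collisions by comparing Gordon's lower
bound \cite{Go} with the action of test loops, evaluated numerically for each
of the $27$ Platonic cases. A partial collision is shown to be isolated, its
asymptotics are derived, and its blow-up is compared with the direct and
indirect Kepler arcs. This leaves a borderline case, in which the particle
turns by a full angle around the axis. It is settled by a uniqueness theorem
for ejection solutions, proved by a contraction argument. The same scheme
underlies the enumeration of orbits in \cite{FG18}, and we know of no other
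proof. For dihedral groups and for systems with a heavy central body see
\cite{WZ} and \cite{FG20,CGL}.

We deduce the three theorems from one statement, Theorem~\ref{thm:strip}, about
arcs that minimize the action in a strip of chambers. Its proof rests on two
observations. First, although $U$ is a complicated function, its mean over a
chamber is elementary. Filling the strip with test arcs, we find one of low
action without computing the action of any. Second, near an axis and in
Levi-Civita coordinates the strip is a convex wedge in a half-space
$\{\xi\ge0\}$. Pushing a minimizer towards larger $\xi$ gives a maximum
principle for $\xi$, which covers the borderline case together with all the
others.

Several ingredients come from earlier work. The use of sequences of chambers
and the folding of paths across mirrors are from \cite[Section~4]{FGN}, as is
the plan of treating total collisions by a level estimate. Our radial lower
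bound is a case of Gordon's, and test paths of constant size appear in
\cite{CM}. The averaging is the classical length--area method \cite{Ah}. The
transformation of Levi-Civita \cite{LC} was applied to isolated collisions of
topologically constrained minimizers by Soave and Terracini \cite{ST} and by Yu
\cite{Yu}. The conical geometry behind it is explained in \cite{Mo,BK}. Chen
and Yu \cite{CY} recently met the same borderline case in the restricted
problem, and they treat it through isolation, asymptotics and blow-up. None of
the results of these papers is used in our proofs.

The paper is organized as follows. Section~\ref{sec:strips} defines strips,
states Theorem~\ref{thm:strip} and applies it to four bodies. Sections
\ref{sec:I} and \ref{sec:II} derive the two theorems on Platonic polyhedra.
Section~\ref{sec:coll} excludes total and then partial collisions, which proves
Theorem~\ref{thm:strip}. Section~\ref{sec:compl} contains complements.

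\section{Strips of chambers and an example}\label{sec:strips}

From now on $\RR$ may also be the Klein group $\VV$, generated by the half-turns
about the coordinate axes, with $N=4$. We recall some standard facts
\cite[Chapter~1]{Hu}. The group $\RR$ has index two in a group $\W$ generated by
reflections, whose planes we call \emph{mirrors}. The mirrors cut $\R^3$ into
$2N$ closed trihedral cones, the \emph{chambers}. Each chamber contains exactly
one point of every $\W$-orbit. The faces of a chamber are its \emph{walls}, and
the \emph{edges} of all the chambers make up $\Gamma$. Since $\W$ normalizes
$\RR$, the potential $U$ is $\W$-invariant.

Suppose the polyhedron has $p$-gonal faces, $q$ at each vertex. Let
$\e_F,\e_M,\e_V$ be the unit vectors pointing to the center of a face, to the
midpoint of one of its sides, and to an end of that side. They span a chamber
$\D$. Its walls spanned by $\{\e_F,\e_M\}$, $\{\e_M,\e_V\}$, $\{\e_F,\e_V\}$,
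and their images under $\W$, are said to have \emph{type} $a$, $b$, $c$
respectively. The dihedral angles between the types are
\[
\angle(a,b)=\pi/2,\qquad \angle(a,c)=\pi/p,\qquad \angle(b,c)=\pi/q .
\]
For $\VV$ the chambers are the octants, and $p=q=2$.

\begin{definition}
Let $D_1,\dots,D_m$ be chambers and $S_0,\dots,S_m$ walls such that $S_{k-1}$
and $S_k$ are distinct walls of $D_k$, and $D_{k+1}$ is the mirror image of
$D_k$ in $S_k$. The \emph{strip} $\Sigma$ is the disjoint union of the $D_k$,
glued along $S_1,\dots,S_{m-1}$. Its \emph{word} $i_0i_1\dots i_m$ lists the
types of $S_0,\dots,S_m$, and determines $\Sigma$ up to $\W$.
\end{definition}

The natural map $\Sigma\to\R^3$ need not be injective. We omit it from the
notation. We always assume that \emph{all three letters occur in the word}, so
that no edge of $\Sigma$ lies in both $S_0$ and $S_m$. Then $\Sigma$ is the cone
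over a quadrilateral formed by a chain of $m$ spherical triangles. Its boundary
consists of the two \emph{ends} $S_0,S_m$ and of two \emph{sides}, left and
right. The sides are made of the \emph{lateral} walls, one for each chamber.
Every $S_k$ has one edge on each side, and the four edges of the ends are the
\emph{corners}.

The \emph{angle} of an edge of $\Sigma$ is the sum of the dihedral angles of the
$D_k$ that meet there. It can be read from the word. The walls $S_j,\dots,S_k$
through the edge correspond to a maximal block $i_j\dots i_k$ avoiding a given
letter. The edge belongs to as many chambers as the block has letters if it is
a corner, and to one more otherwise.

\begin{definition}
A strip is \emph{admissible} if
\begin{itemize}
\item[(A1)] $m\le2,\,3,\,4,\,7$ for $\RR=\VV,\,\TT,\,\OO,\,\II$ respectively;
\item[(A2)] every edge has angle $\le2\pi$, and every corner has angle $\le\pi$;
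\item[(A3)] each side has a corner of angle $<\pi$.
\end{itemize}
\end{definition}

An \emph{arc} of duration $\tau$ is a continuous map $x:[0,\tau]\to\Sigma$, of
class $H^1$ as a map into $\R^3$, with $x(0)\in S_0$ and $x(\tau)\in S_m$. Its
action is
\[
A(x)=\int_0^\tau\bigl(|\dot x|^2+U(x)\bigr)\,dt .
\]
The rescaling $x\mapsto\lambda^{2/3}x(\cdot/\lambda)$ preserves
\eqref{newton}. It multiplies the duration by $\lambda$ and the action by
$\lambda^{1/3}$. A \emph{minimizer} will mean an arc of least action among those
of duration $1$. By rescaling,
\begin{equation}\label{longer}
A(y)\ge A(x)\quad\text{if $x$ is a minimizer and $y$ is an arc of duration
$\ge1$.}
\end{equation}

\begin{proposition}\label{prop:exist}
Every strip has a minimizer, and its action is finite.
\end{proposition}

\begin{proof}
A piecewise smooth arc that avoids the edges has finite action. Every arc $x$
meets all the $S_k$, hence walls of the three types. Let $\bar x(t)$ be the point
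of $\D$ in the orbit of $x(t)$. The distances of $\bar x(t)$ from the three walls
of $\D$ are linear coordinates, and each vanishes at some time. Hence
$\max|x|\le C\int|\dot x|$. Moreover, the distance in $\Sigma$ between $x(t)$ and
$x(t')$ is at most $\int_t^{t'}|\dot x|$, because $[t,t']$ splits into at most
$m$ intervals whose two endpoints are mapped into a common chamber. Thus a
minimizing sequence is bounded and equicontinuous in $\Sigma$. A subsequence
converges uniformly in $\Sigma$ and weakly in $H^1$. The limit is a minimizer by
weak lower semicontinuity of the kinetic term and Fatou's lemma.
\end{proof}

The following theorem is proved in Section~\ref{sec:coll}.

\begin{theorem}\label{thm:strip}
A minimizer $x$ in an admissible strip does not meet the sides, and so has no
collisions. It solves \eqref{newton} on $[0,1]$, with $\dot x(0)\perp S_0$ and
$\dot x(1)\perp S_m$.
\end{theorem}

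Let $\sigma_0,\sigma_m$ be the reflections in the ends. Extend $x$ to $\R$ by
\begin{equation}\label{extend}
x(-t)=\sigma_0x(t),\qquad x(1+t)=\sigma_mx(1-t).
\end{equation}
The extension is $C^1$, so it solves \eqref{newton}, and
$x(t+2)=\sigma_m\sigma_0x(t)$. If the rotation $\sigma_m\sigma_0$ has order $M$,
then $x$ has period $2M$. After rescaling we obtain a collision-free solution of
the $N$-body problem with any prescribed period $T>0$. Here is the simplest
example.

\begin{theorem}\label{thm:four}
For $\RR=\VV$ there is a $T$-periodic solution of the four-body problem whose
generating particle $u_1=(u_{11},u_{12},u_{13})$ has the following properties:
$u_{11},u_{12}$ are even and $u_{13}$ is odd about $t=0$; $u_{11},u_{13}$ are
even and $u_{12}$ is odd about $t=T/4$; and $u_{11}(0)\,u_{11}(T/4)<0$.
\end{theorem}

\begin{proof}
Let $\Sigma=\{y\in\R^3:y_2,y_3\ge0\}$, a union of two octants, with ends
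$S_0=\Sigma\cap\{y_3=0,\,y_1\ge0\}$ and $S_2=\Sigma\cap\{y_2=0,\,y_1\le0\}$. The
corners through $(\pm1,0,0)$ have angle $\pi/2$ and lie on different sides. The
other two have angle $\pi$. So $\Sigma$ is admissible, and $M=2$.
\end{proof}

\section{Strips and Platonic polyhedra I}\label{sec:I}

Fix one of the five Platonic polyhedra $P$. Let $\sigma_a,\sigma_c$ be the
reflections in the walls of $\D$ of types $a,c$. Then $\sigma_c\sigma_a$ is a
rotation by $2\pi/p$ about $\e_F$. Let $\Lambda^P$ be the space of $T$-periodic
$H^1$ motions $(Ru_1)_{R\in\RR}$ such that
\[
u_1(t+T/p)=\sigma_c\sigma_a\,u_1(t),\qquad u_1(-t)=\sigma_a\,u_1(t).
\]
In such a motion, $p$ bodies for each face of $P$ chase one another along a
curve with the symmetries of the face.

Follow the great circle from $\e_F$ through $\e_M$, and let $\e_\alpha$ be the
first point of $\Gamma$ after $\e_M$. Define $\e_\beta$ in the same way with
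$\e_V$ in place of $\e_M$. Write $\widehat{\e\e'}=\{s\e+s'\e':s,s'>0\}$ and
$\tau=T/(2p)$. The cones of \cite{FGN} are
\begin{align*}
\K^P_1&=\{u\in\Lambda^P:\ u_1(0)\in\widehat{\e_M\e_\alpha},\ \
 u_1(\tau)\in\widehat{\e_F\e_V}\},\\
\K^P_2&=\{u\in\Lambda^P:\ u_1(0)\in\widehat{\e_M\e_\alpha},\ \
 u_1(\tau)\in\widehat{\e_V\e_\beta}\},\\
\K^P_3&=\{u\in\Lambda^P:\ u_1(0)\in\widehat{\e_F\e_M},\ \
 u_1(\tau)\in\widehat{\e_V\e_\beta}\}.
\end{align*}

\begin{theorem}\label{thm:plato}
For every $P$ and $i=1,2,3$, the action $\A$ attains its minimum on $\K^P_i$ at
a smooth, collision-free, $T$-periodic solution of the $N$-body problem. The
three solutions associated with $P$ are distinct.
\end{theorem}

\begin{proof}
1. Let $C_1=\D,C_2,\dots,C_q$ be the chambers met in half a turn around $\e_V$,
from $\widehat{\e_F\e_V}$ to $\widehat{\e_V\e_\beta}$. The walls of $C_1$ and
$C_2$ opposite to $\e_V$ are the closures of $\widehat{\e_F\e_M}$ and
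$\widehat{\e_M\e_\alpha}$. Consider the strips
\[
\Sigma_1=(C_2,C_1),\qquad \Sigma_2=(C_2,\dots,C_q),\qquad
\Sigma_3=(C_1,\dots,C_q),
\]
whose ends are the closures of the two sectors defining $\K^P_i$. Their words
are $abc$, $acb\dots$ and $abcb\dots$, with $b,c$ alternating after the first
letter, and $2\le m\le q$. So (A1) holds. The corner $\e_V$ has angle
$m\pi/q\le\pi$, and every other edge belongs to at most two chambers. This gives
(A2). One corner of $S_0$ belongs to $D_1$ alone, and it lies on the side of
$\e_V$. The corner of $S_m$ on the other side belongs to $D_m$ alone. This gives
(A3).

2. The $2q$ chambers around $\e_V$ form the convex cone over a face of the dual
polyhedron. The strip $\Sigma_i$ is the part of this cone in a wedge of angle
$\le\pi$. Hence $\Sigma_i\subset\R^3$ is an intersection of half-spaces bounded
by mirrors. Let $f$ be the composition, in some order, of the maps that fold
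$\R^3$ onto these half-spaces. Fix a point $o$ interior to $\Sigma_i$. The map
$f$ is the identity on $\Sigma_i$, and it sends every other point to a point of
the same $\W$-orbit strictly closer to $o$. Therefore $f^{2N}$ retracts $\R^3$
onto $\Sigma_i$. Like each fold, it preserves the action of $H^1$ paths.

3. Restriction to $[0,\tau]$ identifies $\K^P_i$ with the $H^1$ paths in $\R^3$
joining the two open sectors, the inverse being extension by reflection. Under
this identification $\A=NpA$. By step~2, each such path has the same action as
an arc in $\Sigma_i$. Conversely, by Theorem~\ref{thm:strip}, a minimizer in
$\Sigma_i$ joins the open sectors. Once rescaled and extended, it is a solution
that minimizes $\A$ on $\K^P_i$. The three solutions are distinct because the
cones are disjoint.
\end{proof}

\section{Strips and Platonic polyhedra II}\label{sec:II}

For $\RR=\TT,\OO,\II$ take as reference polyhedron the tetrahedron, the cube and
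the dodecahedron, so that $q=3$ and $p=3,4,5$. The Archimedean polyhedron $\Q$
is the convex hull of the orbit of the unit vector in the $c$-wall of $\D$ that
is equidistant from the other two walls. Each chamber contains one vertex of
$\Q$, on its $c$-wall, and two half-segments of the $1$-skeleton, which join this
vertex orthogonally to the walls $a$ and $b$. So every strip contains a unique
simple path from $S_0$ to $S_m$ along the $1$-skeleton. Repeated reflection in
the ends, as in \eqref{extend}, extends this path to a closed polygon in
$\R^3\setminus\Gamma$.

The twelve polygons $\nu$ of \cite[Theorem~4.1]{FGN} arise in this way from the
words in Table~\ref{tab:nu}, which may serve as their definition. For
comparison, the third column gives the generating path in the vertex numbering
of \cite[Section~4.1]{FGN}. Its word is read as follows. A segment gives $b$ if
it bounds a triangle around an image of $\e_V$, and $a$ otherwise. A vertex gives
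$c$, unless the two segments of the polygon at that vertex bound the same square
around an image of $\e_M$.

\begin{table}[ht]
\centering
\caption{The twelve classes. The symbol $(j|k)$ denotes the midpoint of the
segment joining the vertices $j$ and $k$. The last column gives the angles of
the corners common to $S_0,S_1$ and to $S_{m-1},S_m$.}\label{tab:nu}
\medskip
\begin{tabular}{c|c|l|l|c|l}
$\RR$&$\nu$&generating path&word&$M$&angles\\ \hline
$\TT$&$\nu^1$&$(1|8),\,8,\,3$&$acbc$&2&$2\pi/3,\ \pi$\\
&$\nu^2$&$(1|8),\,8,\,(8|3)$&$acb$&3&$2\pi/3,\ 2\pi/3$\\
&$\nu^3$&$(1|8),\,8,\,12,\,(12|4)$&$abca$&3&$\pi,\ 2\pi/3$\\ \hline
$\OO$&$\nu^1$&$(16|5),\,5,\,11,\,14$&$bcabc$&2&$2\pi/3,\ 2\pi/3$\\
&$\nu^2$&$(16|10),\,10,\,3,\,(3|7)$&$abca$&2&$\pi,\ \pi/2$\\
&$\nu^3$&$(1|14),\,14,\,23$&$acbc$&2&$\pi/2,\ \pi$\\
&$\nu^4$&$(5|16),\,16,\,1,\,3$&$bcbac$&2&$\pi,\ \pi/2$\\
&$\nu^5$&$(1|16),\,16,\,10,\,(10|8)$&$bacb$&3&$\pi,\ 2\pi/3$\\
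&$\nu^6$&$(16|10),\,10,\,6,\,(6|15)$&$acab$&4&$3\pi/4,\ \pi$\\ \hline
$\II$&$\nu^1$&$(48|34),\,34,\,14$&$acbc$&2&$2\pi/5,\ \pi$\\
&$\nu^2$&$(34|42),\,42,\,28,\,(28|11)$&$bacb$&3&$\pi,\ 2\pi/3$\\
&$\nu^3$&$(15|48),\,48,\,34,\,(34|42)$&$acab$&5&$3\pi/5,\ \pi$
\end{tabular}
\end{table}

\begin{theorem}\label{thm:nu}
For each polygon $\nu$ in Table~\ref{tab:nu} there is a collision-free
$T$-periodic solution $(Ru_1)_{R\in\RR}$ of the $N$-body problem such that $u_1$
is freely homotopic to $\nu$ in $\R^3\setminus\Gamma$.
\end{theorem}

\begin{proof}
The words have $m+1\le5$ letters, and at most four for $\TT$, so (A1) holds. An
edge that is not a corner belongs to at most three chambers, so its angle is at
most $3\pi/2$. Two corners belong to a single chamber, and the angles of the
other two are in the table. No corner has angle greater than $\pi$, and at most
one has angle $\pi$. Thus the strips are admissible.

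Let $x$ be a minimizer. With its edges removed, $\Sigma$ is a chain of convex
sets glued along convex sets, so it is simply connected. Hence $x$ can be
deformed there into the generating path of $\nu$, with its endpoints sliding in
the open ends. Extending the deformation by \eqref{extend} gives the required
homotopy.
\end{proof}

\section{Collisions}\label{sec:coll}

In this section $\Sigma$ is an admissible strip and $x$ is a minimizer.

\subsection{Total collisions}

Let $d_R(y)$ be the distance of $y$ from the axis of $R$, and let $\vartheta_R$
be the angle of $R$. Then
\[
U=\sum_{R\ne I}\frac{\mu_R}{d_R},\qquad
\mu_R=\frac1{2\sin(\vartheta_R/2)} .
\]
Set $\mu=\sum_{R\neq I}\mu_R$ and $U_0=\sqrt{3/2}\,\mu$. The value of $\mu$ will
not be needed. We write $d\omega$ for the area element of the unit sphere $\Sph$.

\begin{lemma}\label{lem:U}
We have $U(y)\ge U_0/|y|$, and $\int_{D\cap\Sph}U\,d\omega=\pi^2\mu/N$ for every
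chamber $D$.
\end{lemma}

\begin{proof}
The quadratic form $\sum\mu_Rd_R^2$ is $\RR$-invariant and has trace $2\mu$. So
it equals $\frac23\mu|y|^2$, by irreducibility for $\TT,\OO,\II$ and by inspection
for $\VV$. Jensen's inequality for $s\mapsto s^{-1/2}$, with weights $\mu_R/\mu$,
gives the first claim. In spherical coordinates about the axis of $R$ we find
$\int_{\Sph}d_R^{-1}\,d\omega=2\pi^2$. Thus $\int_{\Sph}U\,d\omega=2\pi^2\mu$,
and the $2N$ chambers contribute equally.
\end{proof}

\begin{proposition}\label{prop:lower}
An arc $y$ of duration $1$ that meets the origin has
$A(y)\ge3(\pi U_0/2)^{2/3}$.
\end{proposition}

\begin{proof}
Let $r=|y|$ and $r_*=\max r$, which we may assume positive. Then
\[
|\dot y|^2+U(y)\ \ge\ \dot r^2+\frac{U_0}{r}\ \ge\
\frac{U_0}{r_*}+2|\dot r|\sqrt{\frac{U_0}{r}-\frac{U_0}{r_*}} .
\]
Now $r$ takes every value in $[0,r_*]$, and
$\int_0^{r_*}\sqrt{1/r-1/r_*}\,dr=\frac\pi2\sqrt{r_*}$. Hence
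$A(y)\ge U_0/r_*+\pi\sqrt{U_0r_*}$. Split the last term into two equal parts and
apply the inequality of arithmetic and geometric means.
\end{proof}

\begin{proposition}\label{prop:upper}
There is an arc $y$ of duration $1$ with $A(y)<3(\pi U_0/2)^{2/3}$.
\end{proposition}

\begin{proof}
1. Let $\gamma$ be a curve in $\Sigma\cap\Sph$ from $S_0$ to $S_m$, of length
$\ell$, and put $L(\gamma)=\int_\gamma U\,d\ell$. Traversed at constant speed in
unit time, $\lambda\gamma$ has action $(\lambda\ell)^2+L/(\lambda\ell)$. The
minimum over $\lambda>0$ is $3(L/2)^{2/3}$. It therefore suffices to find
$\gamma$ with $L(\gamma)<\pi U_0$.

2. Suppose first that $\RR\ne\VV$. The unit normals $n_1,n_2,n_3$ to the walls of
a chamber have Gram determinant
\[
w^2=1-\cos^2(\pi/p)-\cos^2(\pi/q),\qquad w>0 .
\]
The unit vector $\pm n_1\times n_2/|n_1\times n_2|$ on an edge is at distance
$w/|n_1\times n_2|\ge w$ from the plane of the opposite wall.

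In $D_k$, let $v$ be the unit vector on $S_{k-1}\cap S_k$. Let $g(t)$ run at unit
speed along the trace of the lateral wall on $\Sph$, from $S_{k-1}$ to $S_k$. The
radial projection of
\[
G(s,t)=(1-s)v+s\,g(t),\qquad 0<s<1,
\]
parametrizes the triangle $D_k\cap\Sph$ up to a null set. Its area element, and
the length element of its curves $s=\mathrm{const}$, satisfy
\[
d\omega=\frac{|\det(G,G_s,G_t)|}{|G|^3}\,ds\,dt
=\frac{s\,|\det(v,g,g')|}{|G|^3}\,ds\,dt,\qquad
d\ell\le\frac{s}{|G|}\,dt .
\]
Since $|G|\le1$ and $|\det(v,g,g')|\ge w$, we obtain
\begin{equation}\label{area}
d\omega\ge w\,d\ell\,ds .
\end{equation}
For $\RR=\VV$ take instead $G=\cos(\pi s/2)\,v+\sin(\pi s/2)\,g(t)$. These are
spherical coordinates, and \eqref{area} holds with $w=\pi/2$.

3. Replace $s$ by $1-s$ in the chambers where $v$ lies on the right side. Then in
both chambers adjacent to $S_k$ the curve with parameter $s$ meets $S_k$ at the
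same point, given by the same combination of the left and right edges of $S_k$.
So these curves join into a curve $\gamma_s$ from $S_0$ to $S_m$. By
\eqref{area} and Lemma~\ref{lem:U},
\[
\int_0^1L(\gamma_s)\,ds\le\frac{m\pi^2\mu}{Nw}.
\]
The right-hand side is less than $\pi U_0$ exactly when $\pi m<\sqrt{3/2}\,Nw$.
This follows from (A1):
\[
\begin{array}{c|cccc}
\RR&\VV&\TT&\OO&\II\\ \hline
w&\pi/2&1/\sqrt2&1/2&(\sqrt5-1)/4\\
\sqrt{3/2}\,Nw&\sqrt6\,\pi>2\pi&6\sqrt3>3\pi&6\sqrt6>4\pi&
\frac{15}2\sqrt6\,(\sqrt5-1)>7\pi
\end{array}
\]
Hence $L(\gamma_s)<\pi U_0$ for some $s$.
\end{proof}

By Propositions \ref{prop:lower} and \ref{prop:upper}, the minimizer $x$ does not
meet the origin.

\subsection{Partial collisions}

Away from the edges, the boundary of $\Sigma$ exerts no force.

\begin{lemma}\label{lem:regular}
If $x(t_0)$ is not on an edge, then $x$ solves \eqref{newton} near $t_0$. If in
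addition $t_0=0$ or $t_0=1$, then $\dot x(t_0)$ is orthogonal to the
corresponding end.
\end{lemma}

\begin{proof}
Near $x(t_0)$ the strip is a ball, or a half-ball bounded by a mirror. Let
$\varphi$ be smooth and supported near $t_0$, with $\varphi(t_0)$ parallel to the
end if $t_0\in\{0,1\}$. For small $|\delta|$, reflect back any part of
$x+\delta\varphi$ that leaves the half-ball. The result is an arc with the same
action as $x+\delta\varphi$. So the first variation vanishes for all such
$\varphi$.
\end{proof}

Now let $x(t_0)$ lie on an edge $E$. We select a wall $S$ of $\Sigma$ through
$E$. If $E$ is a corner, $S$ is the end that contains it. Otherwise, by (A2), $E$
belongs to at most $2n$ chambers, each of angle $\pi/n$, and we choose $S$ so
that it separates them into two groups of at most $n$. Take cylindrical
coordinates $(\rho,\theta,z)$ about $E$, with $\theta=0$ on $S$. In both cases,
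near $x(t_0)$ the strip is a wedge
\[
\theta_-\le\theta\le\theta_+,\qquad -\pi\le\theta_-\le0\le\theta_+\le\pi .
\]
We introduce the Levi-Civita coordinate
\[
\zeta=\xi+i\eta=\sqrt\rho\,e^{i\theta/2}.
\]
It ranges over a convex sector that lies in $\{\xi\ge0\}$ and contains the
positive real axis. Adding a positive number to $\zeta$ therefore keeps it in the
sector. The function $\xi$ vanishes only on $E$ and on the faces
$\theta=\pm\pi$, if these occur. Such faces are lateral walls.

\begin{lemma}[maximum principle]\label{lem:max}
We have $\xi(x(t))=0$ for all $t\in[0,1]$ close to $t_0$.
\end{lemma}

\begin{proof}
1. Regard $\Phi=\rho U$ as a function of $(\zeta,z)\in\mathbb{C}\times\R$, by
evaluating it at the point $(\zeta^2,z)$ of $\R^3$. The rotations about $E$
contribute a constant to $\Phi$, and the other terms are smooth near $x(t_0)$.
Changing the sign of $\xi$ conjugates $\zeta^2$, which is the reflection in the
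mirror of $S$. Thus $\Phi$ is smooth and even in $\xi$. So there is $K>0$ such
that, near $x(t_0)$,
\begin{equation}\label{even}
\partial_\xi\Phi\le K\xi\qquad\text{for }\xi\ge0 .
\end{equation}

2. Since $A(x)$ is finite, $1/\rho$ is integrable near $t_0$. Introduce Sundman's
time $s=\int_{t_0}^t dt/\rho$, so that $dt=|\zeta|^2ds$. With a prime for $d/ds$,
the action of a piece of $x$ near $t_0$ is
\begin{equation}\label{LC}
\int\Bigl(4|\zeta'|^2+\frac{z'^2}{|\zeta|^2}+\Phi(\zeta,z)\Bigr)\,ds .
\end{equation}
This change of variables is valid whatever the set of collision times. Indeed,
$\zeta$ is absolutely continuous in $t$, because it is continuous and
$|\dot\zeta|\le|\dot x|/(2\sqrt\rho)\in L^1$ wherever $\zeta\ne0$. Also, an
absolutely continuous change of time with almost everywhere positive derivative
has an absolutely continuous inverse. The latter remark applies to the new time
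in the next step as well.

3. For small $\varepsilon,\delta>0$ set
\[
\varphi(s)=\max(\varepsilon-|s|,0),\qquad \zeta_\delta=\zeta+\delta\varphi .
\]
Replace $(\zeta,z)$ by $(\zeta_\delta,z)$ on $|s|\le\varepsilon$, and traverse
the new piece with the time $dt=|\zeta_\delta|^2ds$. If $t_0=0$ or $t_0=1$, only
half of this interval is present. The endpoint then moves to
$\zeta=\delta\varepsilon$, which lies in the end $S$. In all cases we obtain an
arc in $\Sigma$, and the action of the new piece is given by \eqref{LC} with
$\zeta_\delta$ in place of $\zeta$.

Since $\xi\ge0$, we have $|\zeta_\delta|\ge|\zeta|$. This has two consequences.
The middle term of \eqref{LC} does not increase. And the new arc has duration at
least $1$, so by \eqref{longer} its action is at least $A(x)$. Therefore
\[
0\le\int\Bigl(4|\zeta'+\delta\varphi'|^2-4|\zeta'|^2
+\Phi(\zeta+\delta\varphi,z)-\Phi(\zeta,z)\Bigr)\,ds .
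\]
Divide by $\delta$, let $\delta\to0^+$, and use \eqref{even}:
\begin{equation}\label{super}
0\le\int\bigl(8\xi'\varphi'+K\xi\varphi\bigr)\,ds .
\end{equation}

4. Put $h(s)=\xi(s)+\xi(-s)\ge0$, omitting the undefined term if
$t_0\in\{0,1\}$. Since $\xi(0)=0$, we have
$\int\xi'\varphi'\,ds=-h(\varepsilon)$. So \eqref{super} gives
\[
8h(\varepsilon)\le K\varepsilon\int_0^\varepsilon h(s)\,ds
\]
for all small $\varepsilon>0$. By Gronwall's lemma, $h$ vanishes near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Let $B$ be a side of $\Sigma$, and let $Z=\{t\in[0,1]:x(t)\in B\}$. This set is
closed. We claim that it is also open in $[0,1]$. Let $t_0\in Z$, and recall that
$x(t_0)\ne0$. If $x(t_0)$ is on an edge, then by Lemma~\ref{lem:max} the nearby
points $x(t)$ lie on that edge or on a lateral wall through it, hence in $B$.
Otherwise $x(t_0)$ is interior to a lateral wall, and $0<t_0<1$. By
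Lemma~\ref{lem:regular}, $x$ is a solution of \eqref{newton} near $t_0$. It does
not cross the wall, so it is tangent to it. Since \eqref{newton} is invariant
under reflection in the wall, uniqueness for the Cauchy problem keeps $x$ in the
wall for nearby times. This proves the claim.

Suppose that $Z$ is not empty. Then $Z=[0,1]$, so $x(0)$ and $x(1)$ lie on the
two corners of $B$. By (A3) one of these has angle $<\pi$, and there $\xi=0$
implies $\rho=0$. By Lemma~\ref{lem:max}, $x$ stays on that corner for an
interval of time. This contradicts $A(x)<\infty$.

Hence $x$ avoids both sides, and with them all the edges.
Lemma~\ref{lem:regular} now applies at every $t_0\in[0,1]$ and gives the
remaining assertions.
\end{proof}

\section{Complements}\label{sec:compl}

Theorem~\ref{thm:strip} applies to every admissible word, not only to those used
above. We do not claim that it gives all the orbits enumerated by computer in
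\cite{FG18}, where no reflection symmetry is required.

In \cite[Section~6]{FGN} it is conjectured that minimizing over $\K^P_i$ gives the
same orbit as minimizing over the loops of $\K^P_i$ in the homotopy class of the
shortest polygon. That polygon is the one generated by $\Sigma_i$. The folding
argument shows that the two problems have the same minimizers.

\begin{proposition}
Every minimizer $u$ of $\A$ on $\K^P_i$ is collision-free and satisfies
$u_1([0,\tau])\subset\Sigma_i$.
\end{proposition}

\begin{proof}
Let $y=u_1|_{[0,\tau]}$ and $x=f^{2N}\circ y$, with $f$ as in the proof of
Theorem~\ref{thm:plato}. Then $x$ is a rescaled minimizer in $\Sigma_i$, so it
avoids $\Gamma$. Since $y(t)\in\W x(t)$ for all $t$, the path $y$ avoids $\Gamma$
too, and by minimality it solves \eqref{newton}. Finitely many closed sets
$\{t:y(t)=gx(t)\}$, $g\in\W$, cover $[0,\tau]$, so one of them contains an
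interval. For this $g$ we have $y=gx$ throughout, by uniqueness. Finally, $g$
fixes $x(0)=y(0)$ and $x(\tau)=y(\tau)$. The stabilizers of these points are
$\{I,\sigma_a\}$ and $\{I,\sigma_c\}$, so $g=I$.
\end{proof}

\end{document}
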